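\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\mst}{\mathsf{mst}}
\newcommand{\nn}{\mathsf{nn}}
\newcommand{\poly}{\mathrm{poly}}

\title{Minimum Spanning Trees of Uncertain Points\\ without Random Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The minimum spanning tree of $n$ points in a metric space is easy to compute when the points are known. Suppose instead that each point is drawn independently from its own distribution, and may be absent altogether. How long is the tree on average? The exact answer is \#P-hard to compute, and randomized approximation schemes are known. Deterministic schemes were known only in the plane, for points with fixed locations and uncertain presence.

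We give a deterministic $(1\pm\eps)$-approximation for every finite metric space, with both presence and location uncertain. On an input of size $N$ it takes $2^{\poly(1/\eps)}N^{O(1)}$ time, so the degree of the polynomial does not depend on $\eps$. The algorithm reduces the problem to estimating the number of connected components of a random induced subgraph. We solve that problem deterministically on graphs of unbounded degree, by replacing each step of a random exploration with a sample of constant size.

We also approximate the distribution function of the tree length, deterministically and in time $N^{\poly(1/\eps)}$.
\end{abstract}

\section{Introduction}

The length of the minimum spanning tree is a basic measure of what it costs to connect a set of points. In many applications this cost must be estimated before the set is known: sensors fail, customers may not place an order, and positions are measured with noise. It is then natural to describe each point by a probability distribution.

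One line of work fixes a tree in advance and adapts it to the points that appear; see Bertsimas~\cite{Ber90}. Kamousi, Chan, and Suri~\cite{KCS11} instead study the tree that is optimal for the realized points, and ask for its expected length. In their \emph{existential} model each point has a fixed location and is present with a given probability. They show that the problem is \#P-hard already in the plane, and give a fully polynomial randomized approximation scheme for metric spaces. For the plane they also give a deterministic approximation scheme, using shifted quadtrees and dynamic programming. In the \emph{locational} model each point chooses its position at random. Huang and Li~\cite{HL15} give a fully polynomial randomized scheme for this model.

For simpler measures, randomness is known to be unnecessary. L\"offler and Phillips~\cite{LP09} deterministically approximate the distribution of the size of an enclosing shape, such as the smallest enclosing ball. They replace the input distributions, one at a time, by small point sets, and then enumerate the few points that can define the shape. A spanning tree, however, depends on all of the points.

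A different line of work estimates the length of a tree from local information. Chazelle, Rubinfeld, and Trevisan~\cite{CRT05} write it as a sum of component counts and ignore the large components. Czumaj and Sohler~\cite{CS09} adapt this to metric spaces. Both algorithms are randomized. In the metric case the errors add up over logarithmically many distance scales, so components must be explored to a size that grows with $n$. Enumerating all such explorations does not take polynomial time.

This paper shows that the expected length can be approximated deterministically in every metric space and in both models. To our knowledge no deterministic approximation scheme was known for general metrics, or for the locational model.

\subsection{Problem Statement}

Let $(X,d)$ be a finite metric space, whose elements we call \emph{sites}. There are $n$ \emph{nodes}. Node $i$ has position $Y_i=x\in X$ with probability $p_i(x)$, and is absent with the remaining probability. The nodes are independent. This includes both models above. For $B\subseteq X$ we write $p_i(B)=\sum_{x\in B}p_i(x)$ and $\mu(B)=\sum_i p_i(B)$.

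Distances and probabilities are rational, and $N$ is the bit length of the input. (Euclidean distances can first be rounded up to multiples of a small unit, which preserves the triangle inequality.) We assume throughout that $1/\eps$ is an integer and is at least $2$.

\paragraph{Expected length.}
Let $S$ be the multiset of present nodes, and let $\mst(S)$ be the length of its minimum spanning tree, with $\mst(\emptyset)=0$. We want to compute $W=\E[\mst(S)]$ to within $\eps W$.

\paragraph{Number of components.}
Let $H$ be any graph on the sites. Join two present nodes if their sites are equal or adjacent in $H$, and let $K$ be the number of connected components of the result. We want to compute $\E[K]$ to within $\gamma\lambda$, where $\lambda=\E|S|$.

\paragraph{Quantizations.}
The mean does not tell us how likely the tree is to fit within a budget $t>0$. Following the $(\eps,\alpha)$-quantizations of~\cite{LP09}, we allow a small error in both the probability and the budget. That is, we want a number $R(t)$ with
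\begin{equation}\label{eq:quant}
\Pr[\mst(S)\le t]-\eps\;\le\;R(t)\;\le\;\Pr[\mst(S)\le(1+\eps)t]+\eps .
\end{equation}

\subsection{Our Results}

We approximate $W$ deterministically in time $2^{\poly(1/\eps)}N^{O(1)}$ (Theorem~\ref{thm:main}). We are not aware of an earlier deterministic bound of the form $f(\eps)N^{O(1)}$, even for the existential model in the plane. We approximate $\E[K]$ in time $2^{\poly(1/\gamma)}N^{O(1)}$, with no assumption on $H$ (Theorem~\ref{thm:comp}). We compute $R(t)$ in time $N^{\poly(1/\eps)}$ (Theorem~\ref{thm:quant}).

There are two main steps. First, at each distance scale we replace the regions that are very likely to be occupied by fixed points. We show that the number of nodes that remain random, integrated over \emph{all} scales, has expectation $\poly(1/\eps)\cdot W$. So a constant additive error per remaining node is affordable, and components of constant size suffice. Enumerating them would take time $N^{\poly(1/\eps)}$. The second step avoids this enumeration by choosing a constant number of candidates for each step of an exploration.

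The polynomials in $1/\eps$ are large, and we have not tried to optimize them. We do not obtain a fully polynomial scheme. Appendix~\ref{app:rel} shows that one would also derandomize the additive estimation of two-terminal network reliability.

\section{Preliminaries: Threshold Graphs and Roots}\label{sec:prelim}

\paragraph{Threshold graphs.}
For a nonempty multiset $P$ of sites, let $(P,r)$ be the graph that joins points at distance at most $r$, and let $c(P,r)$ be its number of components. By Kruskal's algorithm, the edges of length at most $r$ in a minimum spanning tree span these components. Hence, as in~\cite{CRT05,CS09},
\begin{equation}\label{eq:int}
\mst(P)=\int_0^\infty (c(P,r)-1)\,dr .
\end{equation}
Let $\tau(P)$ be the length of a shortest closed tour of $P$. Then $\mst(P)\le\tau(P)\le2\,\mst(P)$, and $\tau$ is monotone under inclusion. In particular $\mst(P')\le 2\,\mst(P)$ for $P'\subseteq P$. We write $B(x,r)$ for the closed ball of radius $r$ around $x$.

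\paragraph{Roots.}
If $S$ is nonempty, there is a first present node, and it lies at some site $o$. Conditioning on this node and site leaves the later nodes independent, with their original distributions. There are at most $n|X|$ cases, and our guarantees for $W$ and $R(t)$ are preserved by averaging over them. So in Sections~\ref{sec:mst} and~\ref{sec:quant} we assume that $S$ consists of a fixed \emph{root} $o$ and the present nodes. The root is not a node and does not contribute to $\mu$.

Let $S_{-i}$ be $S$ without node $i$. Let $\nn_i=d(Y_i,S_{-i})$ if node $i$ is present, and $\nn_i=0$ otherwise. Every present node has its own parent edge in the minimum spanning tree rooted at $o$, so
\begin{equation}\label{eq:nn}
\sum_i \nn_i\le\mst(S).
\end{equation}

\section{Deterministic Samples for Tree Chains}\label{sec:chain}

We begin with the tool that replaces random exploration. A \emph{tree chain} is a random vector $(Z_1,\dots,Z_h)$ whose coordinates lie in a finite set. The distribution of $Z_1$ is given. Each $l>1$ has a parent $\pi(l)<l$, and conditioned on $Z_1,\dots,Z_{l-1}$, the variable $Z_l$ has a given distribution $P_l(Z_{\pi(l)},\cdot)$. A function $F(z_1,\dots,z_h)$ is \emph{pairwise} if it is given as a product of $\{0,1\}$-valued tables, each depending on at most two coordinates. These pairs need not be edges of the tree.

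To estimate $\E[F]$ we replace the variables one at a time by small samples and add up the errors, as in~\cite{LP09}. The samples there are accurate for every value of the other variables. Ours need only be accurate on average, which makes their size independent of the state space. We find them with the greedy form of Maurey's sampling argument~\cite{Pis81}, which is also the idea of kernel herding~\cite{CWS10}. For independent variables the problem is that of counting small subgraphs of a dense graph, where deterministic estimates are known through regularity lemmas~\cite{FLZ17}.

\begin{algorithm}[ht]
\caption{\textsc{Estimate}$(h,F)$, with sample size $s$}\label{alg:chain}
\begin{algorithmic}[1]
\STATE If $h=1$, return $\E[F(Z_1)]$.
\FOR{each state $u$}
\STATE Choose states $y_1(u),\dots,y_s(u)$ greedily, as described in the proof below.
\ENDFOR
\STATE For $a=1,\dots,s$, let $F_a(z_1,\dots,z_{h-1})=F(z_1,\dots,z_{h-1},y_a(z_{\pi(h)}))$.
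\STATE Return $\frac1s\sum_{a=1}^s$ \textsc{Estimate}$(h-1,F_a)$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:chain}
For a tree chain with rational probabilities, a pairwise function $F$, and $0<\beta\le1/2$, we can compute $\E[F]$ to within $\beta$ deterministically, in time $(h/\beta)^{O(h)}$ times a fixed polynomial in the input size.
\end{lemma}

\begin{proof}
Let $q=\pi(h)$ and $Z=(Z_1,\dots,Z_{h-1})$. Write $F(z,y)=F_0(z)f_y(z)$, where $f_y$ collects the factors that involve the last coordinate $y$. Fix a state $u$ with $\Pr[Z_q=u]>0$; for other states the choice is arbitrary. Consider the inner product $\langle f,g\rangle=\E[f(Z)g(Z)\mid Z_q=u]$. The function $f_yf_{y'}$ is a product of functions of single coordinates. So every $\langle f_y,f_{y'}\rangle$ can be computed exactly in polynomial time, by dynamic programming over the tree.

Let $\bar f=\sum_y P_h(u,y)f_y$. For $a=1,\dots,s$ choose $y_a(u)$ to minimize the norm of
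\[
v_a=v_{a-1}+f_{y_a(u)}-\bar f,\qquad v_0=0.
\]
If $y$ is drawn from $P_h(u,\cdot)$, then $f_y-\bar f$ has mean zero and expected squared norm at most $1$. The best choice is no worse than the average, so $\|v_a\|^2\le\|v_{a-1}\|^2+1$. Thus $\|v_s/s\|\le 1/\sqrt s$. Since $0\le F_0\le1$, the Cauchy--Schwarz inequality gives
\[
\Big|\E\Big[\frac1s\sum_a F_a(Z)-F(Z,Z_h)\;\Big|\;Z_q=u\Big]\Big|=|\langle F_0,v_s/s\rangle|\le\frac1{\sqrt s}.
\]
Averaging over $u$ removes the conditioning.

Each $F_a$ is again pairwise, because a factor that depended on $(z_l,z_h)$ now depends on $(z_l,z_q)$. By induction the total error is at most $(h-1)/\sqrt s$, and there are $O(s^{h})$ recursive calls. The transition probabilities never change and the tables remain $\{0,1\}$-valued, so each call takes time polynomial in $s$ and the input size. Take $s=\lceil h/\beta\rceil^2$.
\end{proof}

\section{Counting Components}\label{sec:comp}

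We now estimate $\E[K]$ for an arbitrary graph $H$, with an error parameter $0<\gamma\le1/2$. The plan is to discard the components that are large or lie in crowded places. The others are counted by inclusion--exclusion, and each term of the count is an expectation over a tree chain. We may assume $\lambda>0$.

\paragraph{Placements.}
A \emph{placement} is a pair $\omega=(i,x)$, and its weight is $w(\omega)=p_i(x)$. The total weight is $\lambda$. Two placements are adjacent if their sites are equal or adjacent in $H$. Let $\Sigma$ be the random set of placements that occur, so that $K$ is the number of components of $\Sigma$. A set of placements with distinct nodes lies in $\Sigma$ with probability equal to the product of their weights. Set
\[
T=\lceil 4/\gamma\rceil,\qquad \Lambda=4T+1,\qquad J=6T\Lambda .
\]
A placement is \emph{crowded} if the placements adjacent to it have total weight more than $\Lambda$. A component of $\Sigma$ is \emph{tame} if it has at most $T$ placements and none of them is crowded. Let $K'$ be the number of tame components.

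\begin{lemma}\label{lem:tame}
$0\le\E[K]-\E[K']\le 2\lambda/T$.
\end{lemma}

\begin{proof}
At most $|\Sigma|/T$ components have more than $T$ placements. Now condition on $\omega\in\Sigma$ for a crowded placement $\omega$. The number of other nodes that land adjacent to $\omega$ is a sum of independent indicators, with mean $M>\Lambda-1=4T$ and variance at most $M$. By Chebyshev's inequality it is below $T$ with probability at most $M/(3M/4)^2<1/T$. Summing over $\omega$, the expected number of components that have at most $T$ placements and contain a crowded one is at most $\lambda/T$.
\end{proof}

\paragraph{Inclusion--exclusion.}
Let $\mathcal A_k$ be the family of connected sets of $k$ uncrowded placements. For $A\in\mathcal A_k$, let $\nu(A)$ be the number of placements in $\Sigma\setminus A$ that are adjacent to a member of $A$. Then $A$ is a component of $\Sigma$ exactly when $A\subseteq\Sigma$ and $\nu(A)=0$. Define
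\begin{equation}\label{eq:M}
M_{k,j}=\sum_{A\in\mathcal A_k}\E\Big[1(A\subseteq\Sigma)\binom{\nu(A)}{j}\Big]
=\frac1{k!\,j!}\sum_{\omega_1,\dots,\omega_{k+j}} w(\omega_1)\cdots w(\omega_{k+j}).
\end{equation}
The last sum runs over tuples with distinct nodes, in which the first $k$ placements form a member of $\mathcal A_k$ and every later placement is adjacent to one of the first $k$.

\begin{lemma}\label{lem:bonf}
$\big|\E[K']-\sum_{k=1}^T\sum_{j=0}^{J-1}(-1)^jM_{k,j}\big|\le\lambda/T$.
\end{lemma}

\begin{proof}
For every integer $\nu\ge0$, Bonferroni's inequality gives
\[
\Big|1(\nu=0)-\sum_{j<J}(-1)^j\binom\nu j\Big|\le\binom\nu J .
\]
So the error is at most $\sum_{k\le T}M_{k,J}$. In~\eqref{eq:M}, the first $k$ placements are joined by one of $k^{k-2}$ labeled trees. They are uncrowded, so each tree contributes weight at most $\lambda\Lambda^{k-1}$. Each later placement contributes a factor of at most $k\Lambda$. Using $e\Lambda\le2^\Lambda$ and $eT\Lambda/J\le1/2$,
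\[
M_{k,J}\le\frac{k^{k-2}}{k!}\,\lambda\Lambda^{k-1}\,\frac{(k\Lambda)^J}{J!}
\le\lambda\,(e\Lambda)^T\Big(\frac{eT\Lambda}{J}\Big)^J\le\lambda\,2^{-5T\Lambda}\le\frac{\lambda}{T^2}.\qedhere
\]
\end{proof}

It remains to evaluate the numbers $M_{k,j}$.

\begin{theorem}\label{thm:comp}
For any graph $H$ and any independent nodes, we can compute $\E[K]$ to within $\gamma\lambda$ deterministically in time $2^{O(1/\gamma^6)}N^{O(1)}$.
\end{theorem}

\begin{proof}
Fix $k\le T$ and $j<J$, and let $h=k+j$. Group the tuples in~\eqref{eq:M} by their adjacency graph $G$ on $\{1,\dots,h\}$. In each possible $G$, the first $k$ vertices induce a connected graph and every later vertex has a neighbor among them. So $G$ has a spanning tree, rooted at vertex $1$, in which every parent is among the first $k$ vertices.

We define a chain on this tree, renumbering so that parents precede their children. Its states are the placements and an extra state $\bot$. The root takes the value $\omega$ with probability $w(\omega)/\lambda$. If a parent is an uncrowded placement $\omega$, its child takes each value $\omega'$ adjacent to $\omega$ with probability $w(\omega')/\Lambda$, and $\bot$ with the remaining probability. If the parent is crowded or $\bot$, the child is $\bot$.

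Let $F$ indicate that no coordinate is $\bot$, that the nodes are distinct, that the adjacency graph is $G$, and that the $k$ designated placements are uncrowded. This function is pairwise. A tuple with $F=1$ has probability $w(\omega_1)\cdots w(\omega_h)/(\lambda\Lambda^{h-1})$. So the tuples with graph $G$ contribute exactly $\lambda\Lambda^{h-1}\E[F]$ to the last sum in~\eqref{eq:M}.

Let $h_0=T+J=O(1/\gamma^2)$. There are at most $h_0^2\,2^{h_0^2}$ triples $(k,j,G)$. We apply Lemma~\ref{lem:chain} to each of them with
\[
\beta=\frac{\gamma}{4h_0^2\,2^{h_0^2}\Lambda^{h_0}} ,
\]
for a total error of at most $\gamma\lambda/4$. Lemmas~\ref{lem:tame} and~\ref{lem:bonf} add at most $3\lambda/T\le3\gamma\lambda/4$. The running time is $2^{O(h_0^3)}N^{O(1)}$.
\end{proof}

\section{Deterministic Approximation of the Expected Length}\label{sec:mst}

It is tempting to apply Theorem~\ref{thm:comp} directly to each graph $(S,r)$ in~\eqref{eq:int}. But the error would be proportional to $\E|S|$ at every scale $r$, and its integral can be far larger than $W$. We therefore first remove most of the randomness at each scale. In this section
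\[
\delta=\frac{\eps}{16},\qquad L=\frac{12}{\eps\delta},\qquad \gamma=\frac{\eps\delta}{24L}.
\]

\subsection{Approximating $S$ at One Scale}

Fix $r>0$. A site $x$ is \emph{heavy} if $\mu(B(x,\delta r))\ge L$. We scan the heavy sites in a fixed order, and make a site an \emph{anchor} if it is farther than $2\delta r$ from all earlier anchors. This choice of disjoint balls of large mass is in the style of Mettu and Plaxton~\cite{MP03}. Let $Q_r$ consist of the anchors and the root $o$. This set is not random.

A site is \emph{free} if its distance from $Q_r$ exceeds $2\delta r$. By construction, no free site is heavy. Let $S_r$ be the multiset of nodes at free sites. We will use
\[
\kappa(r)=c(Q_r\cup S_r,r)
\]
in place of $c(S,r)$.

We first bound the number of nodes that remain random. Comparing with a thinned copy of $S$ is a familiar device in network design~\cite{GKPR07,ST08}.

\begin{lemma}\label{lem:free}
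$\int_0^\infty\E|S_r|\,dr\le 8LW/\delta$.
\end{lemma}

\begin{proof}
Keep each node independently with probability $1/(2L)$, and let $S'$ consist of the root and the present nodes that are kept. Suppose node $i$ is kept and lies at a site $x$ that is free at scale $r$. Since $x$ is not heavy, another kept node lies in $B(x,\delta r)$ with probability at most $1/2$. The root does not lie in this ball. So with probability at least $1/2$, the distance $\nn'_i$ from node $i$ to the rest of $S'$ exceeds $\delta r$. Setting $\nn'_i=0$ for nodes outside $S'$, we get
\[
\frac{\E|S_r|}{4L}\le\sum_i\Pr[\nn'_i>\delta r].
\]
By~\eqref{eq:nn} applied to $S'$, the integral of the right side over $r$ is at most $\E[\mst(S')]/\delta\le2W/\delta$.
\end{proof}

An anchor $a$ \emph{fails} if $B(a,2\delta r)$ contains no point of $S$. A failed anchor can do a lot of damage, since it may join many components that are separate in $S$. Let $r^\pm=(1\pm4\delta)r$. Let $k(a)$ be the number of components of $(S,r^+)$ that have a point within distance $(1+2\delta)r$ of $a$, and set
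\[
e(r)=\sum_{a\text{ fails}}(1+k(a)).
\]

\begin{lemma}\label{lem:sandwich}
For every realization, $c(S,r^+)-e(r)\le\kappa(r)\le c(S,r^-)+e(r)$.
\end{lemma}

\begin{proof}
Let $P=Q_r\cup S_r$, and let $P'$ be $P$ without the failed anchors. There is a map $\phi:S\to P'$ that moves each point by at most $2\delta r$. It fixes the root and the nodes at free sites, and sends every other node to a nearest point of $Q_r$, which cannot be a failed anchor. There is also a map $\sigma:P'\to S$ that moves each point by at most $2\delta r$. Both compositions move points by at most $4\delta r\le r$.

The map $\phi$ sends each component of $(S,r^-)$ into one component of $(P,r)$. Each $u\in P'$ is adjacent or equal to $\phi(\sigma(u))$. So a component of $(P,r)$ that is missed by $\phi$ consists of failed anchors only. This gives the upper bound.

Likewise $\sigma$ sends each component of $(P',r)$ into one component of $(S,r^+)$, and every component of $(S,r^+)$ is reached. A component of $(P',r)$ is either a component of $(P,r)$, or has a point within distance $r$ of a failed anchor $a$. In the second case its image is counted by $k(a)$. This gives the lower bound.
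\end{proof}

To bound the damage, we note that any node landing near a failed anchor would have joined the same components. Many nodes could land there, and their total effect can be charged to the tree.

\begin{lemma}\label{lem:fail}
$\int_0^\infty\E[e(r)]\,dr\le 4W/(\delta L)$.
\end{lemma}

\begin{proof}
Fix $r$ and an anchor $a$. Define $k_i(a)$ like $k(a)$, with $S_{-i}$ in place of $S$, and let
\[
b_i(a)=1\big(B(a,2\delta r)\cap S_{-i}=\emptyset\big)\,(2+k_i(a)).
\]
Adding one node gives $k(a)\le k_i(a)+1$. So the contribution of $a$ to $e(r)$ is at most $b_i(a)$, for every $i$. Moreover $b_i(a)$ is independent of $Y_i$, and $\sum_ip_i(B(a,\delta r))\ge L$. Hence
\begin{equation}\label{eq:loo}
L\,\E[e(r)]\le\sum_a\sum_i\E\big[1(Y_i\in B(a,\delta r))\,b_i(a)\big].
\end{equation}

Suppose $Y_i\in B(a,\delta r)$ and $b_i(a)>0$. Then $\nn_i>\delta r$. Each component $C$ of $(S_{-i},r^+)$ counted by $k_i(a)$ has a point within distance $r^+$ of $Y_i$. Fix a minimum spanning tree of $S$. The tree path from a point of $C$ to node $i$ uses edges of length at most $r^+$, so it stays in $C$ until its last step. Thus $C$ contains a tree neighbor of node $i$ at distance at most $r^+$. The tree neighbors at distance at most $r^+/2$ are within $r^+$ of each other, and so lie in a single component. It follows that $k_i(a)\le1+m_i(r)$, where $m_i(r)$ counts the tree edges at node $i$ with length in $(r^+/2,r^+]$.

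The balls $B(a,\delta r)$ are disjoint, so the right side of~\eqref{eq:loo} is at most
\[
\E\sum_i\big(3\cdot1(\nn_i>\delta r)+m_i(r)\big).
\]
Now integrate over $r$. By~\eqref{eq:nn} the first terms give at most $3W/\delta$. An edge of length $\ell$ is counted at no more than two nodes, and only while $r^+\in[\ell,2\ell)$. So the second terms give at most $2W$. Finally, $3/\delta+2\le4/\delta$.
\end{proof}

Let $U=\int_0^\infty(\kappa(r)-1)\,dr$. By~\eqref{eq:int} and Lemma~\ref{lem:sandwich},
\[
\frac{\mst(S)}{1+4\delta}-\int_0^\infty e(r)\,dr\;\le\;U\;\le\;\frac{\mst(S)}{1-4\delta}+\int_0^\infty e(r)\,dr .
\]
With Lemma~\ref{lem:fail} and our choice of $\delta$ and $L$, this yields
\begin{equation}\label{eq:U}
\E|U-\mst(S)|\le\tfrac23\eps W .
\end{equation}

\subsection{Evaluating $\E[U]$}\label{sec:eval}

The anchors, the free sites, and the threshold graph change only when $r$ passes one of the values $d(x,y)$, $d(x,y)/(2\delta)$, or $d(x,y)/\delta$. Beyond the last of these values no site is free and $\kappa(r)=1$. So we only need to handle $O(|X|^2)$ bounded intervals, on each of which $\kappa$ is a single random variable.

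The components of $(Q_r\cup S_r,r)$ are of two kinds. Those with no node of $S_r$ are components $C$ of the fixed graph $(Q_r,r)$. Such a $C$ is counted exactly when no node lands in the set $X_C$ of free sites within distance $r$ of $C$.

For the other kind, define a graph $H_r$ on the free sites. Two sites are adjacent in $H_r$ if they are within distance $r$ of each other, or if both belong to the same set $X_C$. The components that contain a node of $S_r$ correspond exactly to the components that $H_r$ induces on $S_r$.

\begin{algorithm}[ht]
\caption{Approximate $W$ for a rooted instance}\label{alg:mst}
\begin{algorithmic}[1]
\FOR{each of the $O(|X|^2)$ intervals $I$}
\STATE Take $r$ in the interior of $I$, and construct $Q_r$ and $H_r$.
\STATE Set $\kappa_0=\sum_C\prod_i(1-p_i(X_C))$, summing over the components $C$ of $(Q_r,r)$.
\STATE Set $\kappa_1$ to the estimate of Theorem~\ref{thm:comp} for $H_r$ and $\gamma$, treating nodes at other sites as absent.
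\STATE Add $|I|\cdot(\kappa_0+\kappa_1-1)$ to the output.
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
For independent nodes in any finite metric space, we can compute $W=\E[\mst(S)]$ to within $\eps W$ deterministically in time $2^{O(1/\eps^{24})}N^{O(1)}$.
\end{theorem}

\begin{proof}
Run Algorithm~\ref{alg:mst} on each of the rooted instances from Section~\ref{sec:prelim}. At scale $r$, the value $\kappa_0+\kappa_1$ is within $\gamma\,\E|S_r|$ of $\E[\kappa(r)]$. By Lemma~\ref{lem:free}, the output is within $8\gamma LW/\delta=\eps W/3$ of $\E[U]$. By~\eqref{eq:U} it is within $\eps W$ of $W$. The time bound follows from Theorem~\ref{thm:comp}, since $\gamma=\Theta(\eps^4)$.
\end{proof}

\section{Deterministic Quantizations}\label{sec:quant}

Inequality~\eqref{eq:U} compares $U$ with $\mst(S)$ as random variables, so it also carries information about the distribution. To use it, we truncate $U$ so that its moments can be computed exactly, by enumerating small defining sets as in~\cite{LP09}.

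Let $T=\lceil1/\gamma\rceil$. Let $\kappa_T(r)$ count the components of $(Q_r\cup S_r,r)$ that have at most $T$ nodes of $S_r$, and let $V=\int_0^\infty(\kappa_T(r)-1)\,dr$. Let $G=\int_0^\infty|S_r|\,dr$. Then $G=\sum_ig(Y_i)$, where $g(x)$ is the total length of the scales at which $x$ is free, and an absent node contributes $0$. A \emph{product event} is an event that restricts each node separately.

\begin{lemma}\label{lem:V}
The variable $V$ has the following properties.
\begin{enumerate}
\item $\E|V-\mst(S)|\le\eps W$.
\item In time $N^{O(T)}$ we can write $V$ as a linear combination of indicators of product events.
\item $|V|\le D+G$, where $D=\int_0^\infty(c(Q_r,r)-1)\,dr$ is not random, and $D+\E[G]\le\poly(1/\eps)\,W$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $0\le\kappa(r)-\kappa_T(r)\le|S_r|/T$. So (1) follows from~\eqref{eq:U} and Lemma~\ref{lem:free}.

For (2), consider one interval of scales. A component with no nodes is described by the product event that all nodes avoid $X_C$. A component with between $1$ and $T$ nodes is described by listing these nodes and their sites, which must be connected in $H_r$. It occurs exactly when the listed nodes take the listed sites, and all other nodes avoid these sites and their neighbors in $H_r$. This is also a product event.

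The bound $|V|\le D+G$ holds because $-|S_r|\le\kappa_T(r)-1\le c(Q_r,r)-1+|S_r|$. Lemma~\ref{lem:free} bounds $\E[G]$. To bound $D$, take a shortest tour of $S$. Delete the nodes of $S_r$, and the $\ell(r)$ tour edges that are longer than $r^-$. At most $1+|S_r|+\ell(r)$ pieces remain. The map $\phi$ from Lemma~\ref{lem:sandwich} sends each piece into one component of $(Q_r,r)$. The component of the root is reached. So is that of any anchor that does not fail, since such an anchor is within $2\delta r$ of a point of $S\setminus S_r$. Hence
\[
c(Q_r,r)-1\le|S_r|+\ell(r)+e(r).
\]
Integrate and take expectations. Since $\int\ell(r)\,dr=\tau(S)/(1-4\delta)\le3\,\mst(S)$, Lemmas~\ref{lem:free} and~\ref{lem:fail} complete the proof.
\end{proof}

\begin{theorem}\label{thm:quant}
For independent nodes in any finite metric space and a rational $t>0$ given as part of the input, we can compute a number $R(t)$ satisfying~\eqref{eq:quant} deterministically in time $N^{\poly(1/\eps)}$.
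\end{theorem}

\begin{proof}
Consider a rooted instance. If a node lands farther than $2t$ from $o$, then $\mst(S)>(1+\eps)t$. So we condition on the product event that this does not happen, and multiply the answer by its probability. (If that probability is zero we return $0$.) The nodes remain independent, and now $\nn_i\le2t$. From here on $W$ refers to the conditioned instance.

We first reduce to the case $W=O(t/\eps)$. The Efron--Stein inequality~\cite[Theorem~3.1]{BLM13} states that a function $f$ of independent variables has variance at most $\sum_i\E(f-f_i)^2$, for any functions $f_i$ that do not depend on the $i$th variable. Since $0\le\tau(S)-\tau(S_{-i})\le2\,\nn_i$, inequality~\eqref{eq:nn} shows that $\tau(S)$ has variance at most $8tW$. Its mean is at least $W$. So if $W\ge32t/\eps$, Chebyshev's inequality gives
\[
\Pr[\mst(S)\le t]\le\Pr[\tau(S)\le2t]\le\frac{8tW}{(W/2)^2}\le\eps .
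\]
We estimate $W$ to within $W/3$ using Theorem~\ref{thm:main}. If the estimate is at least $48t/\eps$, we may return $0$. Otherwise $W<72t/\eps$.

Let $\psi$ equal $1$ up to $t$, equal $0$ from $(1+\eps)t$ on, and be linear in between. It suffices to compute $\E[\psi(\mst(S))]$ to within $\eps$. Apply Lemma~\ref{lem:V} with $\eps^3/216$ in place of $\eps$. Since $\psi$ has Lipschitz constant $1/(\eps t)$,
\[
\big|\E[\psi(V)]-\E[\psi(\mst(S))]\big|\le\frac{\eps^3W}{216\,\eps t}\le\frac\eps3 .
\]

Round each $g(x)$ up to a multiple of $t/n$, and let $\tilde G$ be the resulting sum. Then $G\le\tilde G\le G+t$. By Markov's inequality, the event $\mathcal E$ that $\tilde G\le3(\E[G]+t)/\eps$ has probability at least $1-\eps/3$. On this event $|V|\le M$, where
\[
M=D+3(\E[G]+t)/\eps\le\poly(1/\eps)\,t .
\]
The Bernstein polynomial $\Psi$ of degree $q$ for $\psi$ on $[-M,M]$ has uniform error at most $M/(\eps t\sqrt q)$ there. This is at most $\eps/3$ for some $q=\poly(1/\eps)$. So $\E[1(\mathcal E)\,\Psi(V)]$ is within $2\eps/3$ of $\E[\psi(V)]$, and we return this value.

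It can be computed exactly. An intersection of product events is a product event. So by Lemma~\ref{lem:V}, $\Psi(V)$ expands into $N^{\poly(1/\eps)}$ indicators of product events. For each of them, we find the probability that it occurs together with $\mathcal E$ by processing the nodes one at a time and keeping track of the partial sum of $\tilde G$. Only $n\cdot\poly(1/\eps)$ values of this sum are relevant.
\end{proof}

\appendix
\section{The Dependence on $\eps$}\label{app:rel}

In the \emph{two-terminal reliability} problem we are given a graph on $n$ vertices with two terminals. Every other vertex is present independently with a given probability, and we ask for the probability that the terminals are connected. Edge failures are included, by subdividing edges. The exact problem is \#P-hard~\cite{Val79}. Random sampling gives an additive estimate at once, but we know of no deterministic polynomial-time algorithm that does so.

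\begin{proposition}
Two-terminal reliability can be computed to within $\beta$ from two approximations of $W$ with $\eps\le\beta/(4n)$, in the existential model with all distances in $\{1,2\}$.
\end{proposition}

\begin{proof}
Place one node at each vertex. Let adjacent vertices be at distance $1$, and all other pairs at distance $2$. If the present vertices induce $K$ components, then $\mst(S)=|S|+K-2$. Adding an edge between the terminals lowers $K$ by one if they were disconnected, and otherwise leaves it unchanged. So the two expected lengths differ by exactly the probability that the terminals are disconnected. Each is at most $2n$, so each is approximated to within $\beta/2$.
\end{proof}

Thus a deterministic scheme for $W$ with running time $\poly(N,1/\eps)$ would give a deterministic $\poly(N,1/\beta)$-time algorithm for two-terminal reliability with additive error $\beta$.

\end{document}
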